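\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The $L^\infty$ continuation criterion by interpolation]{A Short Proof of the $L^\infty$ Continuation Criterion for the Landau-Coulomb Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Golding and Henderson that a smooth solution of the inhomogeneous Landau-Coulomb equation continues as long as its $L^\infty$ norm is integrable in time. The earlier proofs propagate velocity decay by exploiting the geometry of the collision kernel, through either a cancellation in the radial direction or a sign in the contribution of slow particles. We show that neither is needed. The decay follows from the maximum principle and two elementary interpolation inequalities with complementary exponents, using only the nonnegativity and the trace of the diffusion matrix.
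\end{abstract}

\maketitle

\section{Introduction}

The Landau equation with Coulomb potential governs the distribution $f(t,x,v)\ge 0$ of particles in a collisional plasma. With position $x$ in $\Omega=\T^3$ or $\R^3$ and velocity $v\in\R^3$, its non-divergence form is
\begin{equation}\label{e.landau}
    (\partial_t+v\cdot\nabla_x)f=\Tr\big(A[f]D_v^2f\big)+f^2.
\end{equation}
The diffusion matrix and the associated Newtonian potential are the velocity convolutions
\[
    A[f]=\frac{\Pi}{8\pi|\cdot|}*f
    \quad\text{and}\quad
    a[f]=\frac{1}{4\pi|\cdot|}*f,
    \qquad\text{where}\quad \Pi(z)=\Id-\frac{z\otimes z}{|z|^2}.
\]
Since $\Pi(z)$ is an orthogonal projection of rank two, $A[f]$ is symmetric and
\begin{equation}\label{e.trace}
    A[f]\ge0,\qquad \Tr A[f]=a[f].
\end{equation}
Our estimates use nothing else about $A[f]$.

It is not known whether large smooth data lead to global smooth solutions of \eqref{e.landau}, and much work has gone into identifying the quantities that must diverge at a singularity. Building on H\"older estimates \cite{GIMV}, Schauder estimates \cite{HS}, and the spreading of positivity \cite{HST1}, Henderson, Snelson, and Tarfulea \cite{HST} showed that solutions continue while both $f$ and the mass density $\int f\dd v$ stay bounded; see also \cite{SS}. This left open the possibility that a bounded solution acquires infinite mass density by spreading to large velocities. Golding and Henderson \cite{GH} excluded this scenario, which they call \emph{tail fattening}. Their result was later reproved, and extended to other collision operators, in their work with Silvestre \cite{GHS}.

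\subsection{Main results}

The purpose of this note is to give a simpler proof of the main theorem of \cite{GH}.

\begin{theorem}[{\cite[Theorem~1.1]{GH}}]\label{t.main}
Let $0\le f_{\rm in}\in\cS(\Omega\times\R^3)$, and let $f\in C^\infty([0,T_*);\cS(\Omega\times\R^3))$ be the Schwartz class solution of \eqref{e.landau} with datum $f_{\rm in}$, where $T_*$ is its maximal time of existence. If $T_*<\infty$, then
\[
    \int_0^{T_*}\norm{f(t)}_{L^\infty}\dd t=\infty.
\]
\end{theorem}

As in \cite{GH,GHS}, we import the earlier local theory, which reduces the problem to a bound on $f$ and on the mass density. We use it in exactly the form used in \cite{GH}; see Theorem~\ref{t.local}, and Remark~\ref{r.class} on the solution class. The difficulty is to obtain the mass bound, and it is resolved by the following estimate, which we prove from scratch. Here $\norm{f}_{L^\infty_m}=\norm{\vv^mf}_{L^\infty}$.

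\begin{proposition}\label{p.decay}
Let $m>2$, and let $f\ge0$ be a classical solution of \eqref{e.landau} on $[0,T]$ that is bounded in $L^\infty_m$. Then, for $0\le t\le T$,
\[
    \norm{f(t)}_{L^\infty_m}\le\norm{f(0)}_{L^\infty_m}\exp\Big(K\int_0^t\norm{f(s)}_{L^\infty}\dd s\Big),
    \qquad K=1+\frac{m^2(m+1)}{2(m-2)}.
\]
\end{proposition}

The idea fits in a few lines. Write $M=\norm{f(t)}_{L^\infty}$ and $N=\norm{f(t)}_{L^\infty_m}$. Two derivatives of a polynomial weight lower its degree by two, so the maximum principle gives, formally,
\[
    N'\lesssim \norm{a[f]}_{L^\infty}\norm{f}_{L^\infty_{m-2}}+MN.
\]
Neither factor in the first product is controlled by $M$. However, if $R=(N/M)^{1/m}$ is the speed at which the bounds $f\le M$ and $f\le N|v|^{-m}$ cross, then
\[
    \norm{a[f]}_{L^\infty}\lesssim MR^2
    \qquad\text{and}\qquad
    \norm{f}_{L^\infty_{m-2}}\le NR^{-2}.
\]
The powers of $R$ cancel, leaving $N'\lesssim MN$. In words, a wider distribution diffuses faster, but it also has farther to diffuse, and for the Coulomb potential the two effects balance exactly.

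\subsection{Comparison with earlier proofs}

Apart from the explicit constant, Proposition~\ref{p.decay} is known. For non-integer $m\in(2,5)$ it is \cite[Proposition~1.5]{GH}. The proof there is an $L^2$ estimate on level sets of $\vv^mf$, and it rests on the anisotropic bound $v\cdot A[h]v\lesssim\vv^{4-m}\norm{h}_{L^\infty_m}$, which comes from the identity $\Pi(z)z=0$ and weighted convolution estimates. The range $m>2$ is covered by \cite[Theorem~1.1]{GHS}, whose proof is a nonlinear barrier argument. At a contact point, the collision operator is decomposed into contributions from small and large velocities; the worst nonlocal terms are shown to have a favorable sign, and the others are estimated by scaling. That method also treats the Boltzmann equation and other potentials, which we do not consider, and it is adapted to the Landau-Fermi-Dirac equation in \cite{GH2}.

The proof below needs no anisotropic bound, no decomposition of the operator, and no sign from the kernel. Its closest ancestor is \cite[Lemma~2.3]{HST}, from which we take the use of the maximum principle with weight $\vv^m$ and an isotropic bound on $A[f]$. The growth rate in that lemma depends on the mass density or on a weighted norm of $f$. Interpolating a potential between an $L^\infty$ bound and a velocity moment is also a classical device, familiar from the Vlasov-Poisson system \cite{LP}. What we add is the observation that the two powers of $\vv$ gained from the weight pay exactly for the growth of the potential.

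\subsection{Organization}

Section~\ref{s.continuation} deduces Theorem~\ref{t.main} from Proposition~\ref{p.decay}. Section~\ref{s.interpolation} contains the two interpolation inequalities, and Section~\ref{s.main} proves Proposition~\ref{p.decay}.

\subsection{Notation}

We write $\vv=(1+|v|^2)^{1/2}$. Norms of $f(t)$ are taken over $\Omega\times\R^3$, and functions on $\T^3$ are viewed as periodic functions on $\R^3$. The operator $Y=\partial_t+v\cdot\nabla_x$ is the derivative along the lines $s\mapsto(t+s,x+sv,v)$. A continuous function $g$ on $[0,T]\times\Omega\times\R^3$ is \emph{regular} if $Yg$, $\nabla_vg$, and $D^2_vg$ exist and are continuous for $t>0$. A \emph{classical solution} is a regular function that satisfies \eqref{e.landau} pointwise for $t>0$.

\section{The Continuation Criterion: Theorem~\ref{t.main}}\label{s.continuation}

We first state the one result about the Landau equation that we quote. It is the continuation theorem of Henderson, Snelson, and Tarfulea \cite{HST}, as formulated for the Schwartz class in \cite[Theorem~3.1]{GH}.

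\begin{theorem}\label{t.local}
Each nonnegative $f_{\rm in}\in\cS(\Omega\times\R^3)$ is the initial datum of a unique nonnegative Schwartz class solution $f$ of \eqref{e.landau} on some interval $[0,T)$. If $T<\infty$ and
\begin{equation}\label{e.hst}
    \sup_{0<t<T,\ x\in\Omega}\Big(\sup_{v\in\R^3}f(t,x,v)+\int_{\R^3}f(t,x,v)\dd v\Big)<\infty,
\end{equation}
then this solution extends uniquely beyond $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose that both $T_*$ and $I=\int_0^{T_*}\norm{f(t)}_{L^\infty}\dd t$ are finite. On every $[0,T]$ with $T<T_*$, the solution is classical and bounded in $L^\infty_4$. Proposition~\ref{p.decay} with $m=4$, for which $K=21$, gives
\[
    f(t,x,v)\le e^{21I}\norm{f_{\rm in}}_{L^\infty_4}\vv^{-4}
    \qquad\text{on }[0,T_*)\times\Omega\times\R^3.
\]
Since $\vv^{-4}$ is bounded and integrable, \eqref{e.hst} holds with $T=T_*$. By Theorem~\ref{t.local}, this contradicts the maximality of $T_*$.
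\end{proof}

\begin{remark}\label{r.class}
We have not rederived the Schwartz formulation above from the published statement \cite[Theorems~1.2 and~1.3]{HST}, which concerns a different class and reads as follows. Let $k>15/2$, and let $0\le f_{\rm in}\in L^\infty_k(\R^3\times\R^3)$ be \emph{well-distributed}: there are $\delta,r,R_0>0$ such that, for every $x$, one has $f_{\rm in}\ge\delta$ on some ball of radius $r$ centered in $B_{R_0}(x)\times B_{R_0}(0)$. Then \eqref{e.landau} has a nonnegative solution that is classical for $t>0$ and bounded in $L^\infty_k$ locally in time, and it can be extended as long as \eqref{e.hst} holds. Nonzero continuous periodic data are well-distributed, whereas data that decay as $|x|\to\infty$ are not.

Our argument works with either formulation, because Proposition~\ref{p.decay} requires no decay in $x$. Started from any positive time, the proof above gives the conclusion of Theorem~\ref{t.main} for the solutions of \cite{HST} as well, using only the published statement.
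\end{remark}

\section{Two Interpolation Bounds}\label{s.interpolation}

\begin{lemma}\label{l.interpolation}
Let $m>2$, and suppose that $0\le h\le M$ and $\vv^mh\le N$ on $\R^3$. Then, for every $v\in\R^3$,
\[
    a[h](v)\le\frac{m}{2(m-2)}\,M^{1-2/m}N^{2/m}
    \qquad\text{and}\qquad
    \vv^{m-2}h(v)\le M^{2/m}N^{1-2/m}.
\]
\end{lemma}

\begin{proof}
The second bound follows from $\vv^{m-2}h=h^{2/m}(\vv^mh)^{1-2/m}$. For the first, we may assume that $M,N>0$ and set $R=(N/M)^{1/m}$. By Newton's formula \cite[Theorem~9.7]{LL}, the mean of $|v-w|^{-1}$ over the sphere $|w|=s$ equals $1/\max(|v|,s)$, which is at most $1/s$. Since $h\le\min(M,Ns^{-m})$ on this sphere,
\[
    a[h](v)\le\int_0^R Ms\dd s+\int_R^\infty Ns^{1-m}\dd s=\Big(\frac12+\frac1{m-2}\Big)MR^2.\qedhere
\]
\end{proof}

\section{The Weighted Estimate: Proposition~\ref{p.decay}}\label{s.main}

We use the standard weak maximum principle in the following form. Its proof is recalled at the end of the section.

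\begin{lemma}\label{l.max}
Let $Lg=Yg-\Tr(AD^2_vg)-b\cdot\nabla_vg$, where the symmetric matrix $A(t,x,v)\ge0$ and the vector $b(t,x,v)$ are bounded. Let $\sigma\colon[0,T]\to\R$ be bounded and lower semicontinuous. If $g$ is bounded and regular, and $Lg\le\sigma(t)$ for $t>0$, then
\[
    \sup_{x,v}g(t)\le\sup_{x,v}g(0)+\int_0^t\sigma(s)\dd s\qquad\text{for }0\le t\le T.
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{p.decay}}

Set $g=\vv^mf$, $M(t)=\sup_{x,v}f(t)$, and $N(t)=\sup_{x,v}g(t)$. Both $M$ and $N$ are bounded, and they are lower semicontinuous as suprema of continuous functions. Define $L$ with $A=A[f]$ and $b=-2m\vv^{-2}A[f]v$. These coefficients are bounded by \eqref{e.trace} and Lemma~\ref{l.interpolation}.

Substituting $f=\vv^{-m}g$ into \eqref{e.landau} gives
\[
    Lg=\vv^m\Tr\big(A[f]D_v^2\vv^{-m}\big)\,g+fg.
\]
The Hessian of the weight satisfies
\[
    \vv^mD^2_v\vv^{-m}=m(m+2)\frac{v\otimes v}{\vv^4}-m\frac{\Id}{\vv^2}\le m(m+1)\frac{\Id}{\vv^2}.
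\]
Using \eqref{e.trace}, and then multiplying the two bounds of Lemma~\ref{l.interpolation} for $h=f(t,x,\cdot)$, we obtain
\[
    Lg\le m(m+1)\,a[f]\,\vv^{m-2}f+fg\le\Big(\frac{m^2(m+1)}{2(m-2)}+1\Big)M(t)N(t)=KM(t)N(t).
\]
By Lemma~\ref{l.max}, $N(t)\le N(0)+K\int_0^tM(s)N(s)\dd s$, and Gr\"onwall's inequality finishes the proof.\qed

\begin{remark}
The same proof applies, with a different $K$, when $A[f]$ is replaced by any nonnegative symmetric matrix whose trace is at most a constant multiple of $a[f]$. An example is the isotropic model $Yf=a[f]\Delta_vf+f^2$, an inhomogeneous version of the equation introduced in \cite{KS}. For this model the anisotropic bound of \cite{GH} fails when $m>3$, and slow particles contribute with the unfavorable sign, since $\Delta_v\vv^{-m}>0$ for large $|v|$.
\end{remark}

\subsection{Proof of Lemma~\ref{l.max}}

Let $\psi=e^{\beta t}(1+|x|^2+|v|^2)$, with $\beta$ so large that
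\[
    L\psi=\beta\psi+2e^{\beta t}\big(x\cdot v-\Tr A-b\cdot v\big)>0.
\]
For $\eps>0$, put $u=g-\eps\psi$, so that $Lu<\sigma(t)$ for $t>0$. Since $g$ is bounded, $u-\int_0^t\sigma$ attains its maximum over $[0,T]\times\R^3\times\R^3$ at some point $(t,x,v)$. Suppose that $t>0$. At this point $\nabla_vu=0$ and $D_v^2u\le0$, and comparison with the points $(t-s,x-sv,v)$ gives
\[
    Yu\ge\liminf_{s\to0^+}\frac1s\int_{t-s}^t\sigma(\tau)\dd\tau\ge\sigma(t).
\]
Hence $Lu\ge\sigma(t)$, a contradiction. The maximum is therefore attained at time zero, where $u\le\sup_{x,v}g(0)$. Letting $\eps\to0$ proves the lemma.\qed

\end{document}
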